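\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ThmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\R{\mathbf R}
\newcommand\E{\mathcal E}
\newcommand\B{\mathcal B}
\newcommand\U{\mathcal U}
\newcommand\PP{\mathcal P}
\newcommand\D{\mathcal D}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\itm[1]{\par\smallskip\noindent{\bf [#1]}\ }

\begin{document}
\title[B\"acklund transformations and symmetry reduction]{B\"acklund Transformations Arise by Symmetry Reduction or Yield Arbitrarily Many Conservation Laws}
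\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Fels construct B\"acklund transformations by reducing one differential system by two symmetry groups and a common subgroup. We prove a converse for arbitrary determined analytic systems in two independent variables. Either the system has arbitrarily many independent nonlocal conservation laws, or each of its B\"acklund transformations, of any rank and order, is locally such a reduction by finite-dimensional groups. In the second case one universal covering accounts for all of them. We then show that the second case is typical. A generic source term removes all B\"acklund transformations of any nondegenerate scalar equation. Every Lie algebra occurs for the universal covering of some hyperbolic system. A Zariski generic polynomial equation $P(x,y,u,u_x,u_y,u_{xy})=0$ is its own universal covering.
\end{abstract}

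\maketitle

{\small
\begin{center}{\sc Table of Contents}\end{center}
\noindent 1. Introduction\\
2. Preliminaries\\
3. B\"acklund Transformations, Symmetry Reduction and Conservation Laws\\
4. An Obstruction to B\"acklund Transformations\\
5. Generic Equations and the Inverse Problem\\
6. Polynomial Equations\\
Appendix A. Abelian Subalgebras\\
References\par}

\section{Introduction}

A B\"acklund transformation turns solutions of one system of partial differential equations into solutions of another by the integration of ordinary differential equations. The standard example is
\[
v_x-u_x=2\sin\frac{v+u}{2},\qquad v_y+u_y=2\sin\frac{v-u}{2},
\]
which relates two solutions of the sine-Gordon equation. The B\"acklund problem \cite{Go} asks for all such transformations of a given equation. It is hard because nothing bounds in advance either the number of auxiliary unknowns or the order of the derivatives which they involve.

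In geometric terms \cite{BG,KV} a B\"acklund transformation is a diagram
\begin{equation}\label{eq:BT}
\E_1\longleftarrow\B\longrightarrow\E_2
\end{equation}
in which both arrows are integrable extensions. After infinite prolongation these are called \emph{coverings}, and the dimension of the fibres is the \emph{rank}. Anderson and Fels \cite[Theorem A]{AF} found a general source of such diagrams. If $\g_1$ and $\g_2$ are finite-dimensional Lie algebras of symmetries of a system $\U$, acting transversely, and $\h$ is a common subalgebra, then
\begin{equation}\label{eq:red}
\U/\g_1\longleftarrow\U/\h\longrightarrow\U/\g_2
\end{equation}
is a B\"acklund transformation. They asked whether every B\"acklund transformation between Darboux integrable systems arises in this way, and they gave a partial answer \cite[Theorem D]{AF}.

We study the same question for arbitrary systems in two independent variables. Our aims are
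\itm{i} to prove that \eqref{eq:red} gives \emph{all} B\"acklund transformations of a system, unless that system has arbitrarily many conservation laws; and
\itm{ii} to give obstructions which are valid in all ranks and all orders, and so to solve the B\"acklund problem for large classes of equations.

\smallskip
The paper has two parts. The first consists of Sections 2 and 3. All data are real analytic. The class of systems, defined in Section 2, contains every system in Cauchy--Kovalevskaya form. The word \emph{locally} always means near each point of a dense open set. A system is \emph{irreducible} if it has no non-constant first integral. In \eqref{eq:BT} we require $\B$ to be irreducible, which only amounts to fixing any parameters in the transformation.

\begin{ThmA}
Let $\E$ be an irreducible system. Then exactly one of the following holds.
\itm{i} For every $n$, some irreducible covering of an open subset of $\E$ has $n$ independent conservation laws.
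\itm{ii} The irreducible coverings of open subsets of $\E$ have bounded rank.

\smallskip\noindent
In case {\bf [ii]}, every B\"acklund transformation \eqref{eq:BT} with $\E_1$ open in $\E$ is locally a symmetry reduction \eqref{eq:red}, with $\g_1$ and $\g_2$ finite-dimensional and acting freely and transversely.
\end{ThmA}

Thus a single B\"acklund transformation which is not a symmetry reduction forces arbitrarily many conservation laws. That B\"acklund transformations generate conservation laws has long been observed for soliton equations \cite{WSK}. In general, Krasil'shchik \cite{Kr2} showed that an irreducible covering yields one nonlocal conservation law. Darboux integrable equations belong to case {\bf [i]}, so Theorem A complements the results of \cite{AF}.

We call an irreducible system \emph{simply connected} if no open subset has an irreducible covering of positive rank.

\begin{ThmB}
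In case {\bf [ii]} of Theorem A, the system $\E$ is locally of the form $\U/\g$ with $\U$ simply connected and $\g$ finite-dimensional. Whenever $\E=\U/\g$ in this way, the irreducible coverings of $\E$ are locally the quotients $\U/\h$ by subalgebras $\h\subset\g$. The B\"acklund transformations of $\E$ are then locally the diagrams \eqref{eq:red} built from this one system $\U$, with $\g_1=\g$.
\end{ThmB}

Since $\U$ is also a simply connected covering of $\E_2=\U/\g_2$, the theorem can be iterated along chains of transformations. We call $\U$ the \emph{universal covering} and $\g$ the \emph{Galois algebra} of $\E$. The analogy with topological coverings is due to Krasil'shchik and Vinogradov \cite{KV,Vi}. Igonin \cite{Ig} developed it into a theory of fundamental Lie algebras, in which coverings correspond to subalgebras. Theorem B is in the spirit of that theory, although its proof does not use it.

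\medskip
The second part, Sections 4--6, shows that case {\bf [ii]} is the typical one. Write $u_{ij}=\partial_x^i\partial_y^ju$ and consider a scalar equation
\begin{equation}\label{eq:scalar}
\partial_y^mu=F(x,y,u_{ij}),\qquad j<m,\quad i+\kappa j\le\kappa m,
\end{equation}
where $\kappa\ge1$ is an integer. Its symbol is
\begin{equation}\label{eq:symbol}
\eta^m-\sum_{i+\kappa j=\kappa m}F_{u_{ij}}\xi^i\eta^j=\prod_{k=1}^m(\eta-\mu_k\xi^\kappa).
\end{equation}
We call \eqref{eq:scalar} \emph{nondegenerate} if, at a generic point, the complex zero set of the symbol is not a line. This covers all equations with at least two distinct characteristics, real or complex, and all evolution equations of order at least two. An equation is \emph{rigid} if, in every B\"acklund transformation of any open subset, both arrows have rank zero and are therefore local equivalences. Let $\mathcal O$ be the Fr\'echet space of entire functions of $(x,y)$ which are real on $\R^2$.

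\begin{ThmC}
Let $\partial_y^mu=F_0$ be any nondegenerate scalar equation on a connected domain. For all $(a_0,a_1,a_2)$ in a residual subset of $\mathcal O^3$ the equation
\[
\partial_y^mu=F_0+a_0(x,y)+a_1(x,y)u+a_2(x,y)u^2
\]
is rigid. If $F_0$ is a rational function, it is enough that the partial derivatives of $a_0,a_1,a_2$ be algebraically independent over $\R$.
\end{ThmC}

\begin{ThmD}
Every finite-dimensional real Lie algebra is the Galois algebra of a semilinear hyperbolic system.
\end{ThmD}

\begin{ThmE}
Let $d\ge2$. For all $P$ in a non-empty Zariski open set of real polynomials of degree at most $d$, the equation $P(x,y,u,u_x,u_y,u_{xy})=0$ is simply connected wherever $\partial P/\partial u_{xy}\neq0$. Each of its B\"acklund transformations is then locally the quotient map for a finite-dimensional Lie algebra of symmetries.
\end{ThmE}

The condition on $P$ is explicit (Definition \ref{def:H}). It holds, for example, for
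\begin{equation}\label{eq:example}
u_{xy}^2+u_x^2+u_y^2+xu_y+yu_x=1 .
\end{equation}

The closest earlier results that we know of restrict either the rank or the equations. Hu \cite{Hu} bounds the generality of generic rank one transformations between hyperbolic Monge--Amp\`ere systems. Igonin \cite{Ig} and Igonin and Manno \cite{IM} give necessary conditions, in all orders, for two given evolution equations to be related. Theorems C and E restrict neither the rank, nor the order, nor the second equation.

We should also say what is not proved. All statements are local, the conservation laws in Theorem A are in general nonlocal, and we do not classify the systems in case {\bf [i]}.

\section{Preliminaries}

This section fixes the terminology and collects the elementary facts on coverings which we need. Versions of these facts can be found in \cite{KV,Ig,Kr1}.

\subsection{Systems and Coverings}

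A \emph{system} $\E$ is the infinite prolongation of a compatible set of equations
\begin{equation}\label{eq:system}
u_y=F,\qquad v_x=f,\qquad v_y=g
\end{equation}
for finitely many unknowns $u=(u^a)$ and $v=(v^\alpha)$. The right-hand sides depend on $x,y,v$ and finitely many of the $u_k=\partial_x^ku$. Thus $\E$ is an open subset of the space with coordinates $x,y,v,u_0,u_1,\dots$. Functions depend on finitely many coordinates. Open sets are non-empty and are defined by conditions on finitely many coordinates.

The total derivatives $D_x$, $D_y$ commute and span the \emph{Cartan distribution}. A system in Cauchy--Kovalevskaya form becomes \eqref{eq:system}, with no $v$, when the lower $y$-derivatives are taken as new unknowns.

A \emph{covering} of rank $r$ is a system $\PP$, open in $\E\times\R^r$, obtained by adjoining equations
\begin{equation}\label{eq:cover}
w_x=A,\qquad w_y=B,\qquad\text{where}\quad D_yA=D_xB .
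\end{equation}
Here $w\in\R^r$, the columns $A$ and $B$ are functions on $\PP$, and $D_x,D_y$ now denote the total derivatives on $\PP$.

An \emph{equivalence} is a diffeomorphism between open subsets of two systems which preserves the Cartan distributions. A map which differs from a projection $\PP\to\E$ by equivalences is also called a covering. In particular, the two arrows in \eqref{eq:BT} may use different independent variables. A covering is just a flat lift of the Cartan distribution, so coverings can be transported by equivalences. Compositions and fibre products of coverings are coverings.

A \emph{first integral} is a function $I$ on an open set with $D_xI=D_yI=0$. A system is \emph{irreducible} if all its first integrals are locally constant. A covering is irreducible if its total space is. A system \eqref{eq:system} with no $v$ is irreducible, since $D_xI=0$ forces $I=I(y)$.

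A \emph{conservation law} is a pair of functions $(p,q)$ with $D_yp=D_xq$. Conservation laws are \emph{independent} if no non-trivial constant linear combination of them has the form $(D_xf,D_yf)$ on an open set.

\begin{Lemma}\label{lem:leaves}
Let $\PP$ be a covering of an irreducible system $\E$. Locally on $\PP$ there are first integrals, independent along the fibres, whose common level sets are irreducible coverings of open subsets of $\E$.
\end{Lemma}

\begin{proof}
Choose $k$ so that $F,f,g,A,B$ and the open set under consideration involve only $u_0,\dots,u_k$. Let $E$ and $P$ be the finite-dimensional manifolds obtained from $\E$ and $\PP$ by omitting the $u_j$ with $j>k$. If the highest derivative in a function $I$ is $u_j$ with $j>k$, then $D_xI$ depends on $u_{j+1}$. So first integrals are functions on $P$.

The components of $D_x$ and $D_y$ along $P$ are polynomials in the omitted coordinates. Giving these coordinates all possible values produces a family of vector fields on $P$ whose invariants are exactly the first integrals. Locally, the Lie algebra generated by this family spans an involutive distribution $\Delta$ of constant rank.

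The family projects onto the corresponding family on $E$. By irreducibility and the Frobenius theorem, the Lie algebra of the latter locally spans $TE$. Hence $\Delta$ projects onto $TE$, and a complete set of invariants of $\Delta$ is independent along the fibres. On each level set the family generates the whole tangent bundle, so the level set is irreducible.
\end{proof}

We call these level sets the \emph{leaves} of $\PP$. Over a simply connected system all leaves have rank zero. The equations \eqref{eq:cover} are then solved locally by functions $w$ on the base.

\subsection{Galois Coverings}

The vertical bundle of a covering $\PP\to\E$ carries the flat connection $\nabla_x=D_x-A_w$, $\nabla_y=D_y-B_w$, where $A_w$ and $B_w$ are Jacobian matrices. Its flat sections are the vertical vector fields which commute with $D_x$ and $D_y$. Equivalently, they are the vertical fields which preserve the Cartan distribution. We call them \emph{vertical symmetries}. By flatness the equations
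\begin{equation}\label{eq:frame}
R_x=-RA_w,\qquad R_y=-RB_w,\qquad R\in GL(r,\R),
\end{equation}
define a covering of $\PP$.

\begin{Definition}
An irreducible covering $\U\to\E$ is \emph{Galois} if its vertical bundle has a frame of vertical symmetries.
\end{Definition}

The coefficients of any vertical symmetry in such a frame are first integrals, hence constants. So the vertical symmetries form a Lie algebra $\g$ whose dimension is the rank. It acts freely and transversely to the Cartan distribution, and its orbits are the fibres. We write $\E=\U/\g$.

If $\h\subset\g$ is a subalgebra, the total derivatives of $\h$-invariant functions are $\h$-invariant. The invariants therefore define, near any point, an intermediate irreducible covering $\U/\h$.

\begin{Lemma}\label{lem:galois}
If $\U$ is simply connected, then every covering $\U\to\E$ is locally Galois.
\end{Lemma}

\begin{proof}
The covering \eqref{eq:frame} of $\U$ is solved locally by a matrix $R$ of functions on $\U$. The columns of $R^{-1}$ are vertical symmetries.
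\end{proof}

\begin{Lemma}\label{lem:sub}
In a vector bundle with a flat frame, every $\nabla$-invariant subbundle locally has a flat frame.
\end{Lemma}

\begin{proof}
Take a basis of the subbundle in reduced echelon form with respect to the flat frame. The covariant derivatives of its members lie in the subbundle and have zero pivot components. Hence they vanish.
\end{proof}

\section{B\"acklund Transformations, Symmetry Reduction and Conservation Laws}

Here we prove Theorems A and B. Section 3.1 treats systems whose irreducible coverings have bounded rank. Section 3.2 extracts conservation laws from coverings of large rank.

\subsection{Coverings of Bounded Rank}

Suppose that the irreducible coverings of open subsets of $\E$ have rank at most $N$. Let $\B$ be one of them and let $O\subset\B$ be open. Among the irreducible coverings of open subsets of $O$ choose one, $\U$, of maximal rank. It is simply connected, because an irreducible covering of an open subset of $\U$ is again a covering of the same kind. By Lemma \ref{lem:galois} we may shrink $\U$ so that it is Galois over $\B$, with algebra $\h$, and over $\E$, with algebra $\g_1$.

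\begin{proof}[Proof of the last statement of Theorem A]
Let $\B$ be the middle term of \eqref{eq:BT}. The composite $\U\to\B\to\E_2$ is also a covering. After shrinking it is Galois, with an algebra $\g_2$. An element of $\h$ preserves the Cartan distribution and is vertical over both $\E_1$ and $\E_2$. So $\h\subset\g_1\cap\g_2$, and \eqref{eq:BT} is the diagram \eqref{eq:red} on an open subset of $O$. Since $O$ was arbitrary, this holds locally.
\end{proof}

\begin{Remark}
The groups act on a finite-dimensional manifold, as they do in \cite{AF}. Suppose that \eqref{eq:BT} is the prolongation of a diagram $M_1\leftarrow M_0\to M_2$ of integrable extensions. By \cite[Appendix A]{AF} the finite prolongations $M_0^{[k]}\to M_a^{[k]}$ are integrable extensions with the same fibres. Write $\U\to\B$ in the form \eqref{eq:cover}.

The elements of $\g_a$ annihilate the functions on $M_a^{[k]}$ and are determined by finitely many components. For large $k$ they are therefore defined on $M_0^{[k]}\times\R^r$. There they preserve the Pfaffian system generated by the prolonged system and $dw-A\,dx-B\,dy$. So the $k$-th prolongation of the transformation is locally the diagram of \cite[Theorem A]{AF}, with local Lie groups.
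\end{Remark}

\begin{Proposition}\label{prop:few}
If the irreducible coverings of open subsets of $\E$ have rank at most $N$, then each of them has at most $N$ independent conservation laws.
\end{Proposition}

\begin{proof}
Let $(p_i,q_i)$, $1\le i\le n$, be independent conservation laws of $\B$, and take $\U$ and $\h$ as above. The covering $z^i_x=p_i$, $z^i_y=q_i$ of $\U$ is solved locally by functions $z^i$ on $\U$. For $Z\in\h$ the function $Zz^i$ is a first integral, hence a constant. If $n>\dim\h$, some non-trivial combination of the $z^i$ is $\h$-invariant. It then descends to $\B$, contrary to independence. So $n\le\dim\h\le N$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first statement is the construction above with $\B=\E$. Now let $\E=\U/\g$ with $\U$ simply connected. Let $\B$ be an irreducible covering of rank $r$ of an open subset of $\E$. We claim that some open subset of $\U$ is a covering, over $\E$, of an open subset of $\B$.

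The fibre product $\U\times_\E\B$ covers both factors. By Lemma \ref{lem:leaves} an open subset of it has the form $\U'\times C$, where $\U'$ is open in $\U$ and the coordinates on $C$ are first integrals. The projection $\phi\colon\U'\times C\to\B$ is a submersion on the fibres over $\E$. After shrinking, the maps $\phi_c=\phi(\cdot,c)$ have constant rank $\rho$ on these fibres.

Choose a submanifold $C'\subset C$ of dimension $r-\rho$ such that the restriction of $\phi$ to $\U'\times C'$ is still a submersion near some point. The kernel of its differential has dimension $\dim\g-\rho$, and so coincides with the kernel of $d\phi_c$. The coordinates on $C'$ are therefore constant on the fibres of this restriction. They descend to $r-\rho$ independent first integrals of $\B$. Hence $\rho=r$ and $\phi_c$ is the required covering.

The claim applies to every open subset of $\B$. By Lemma \ref{lem:galois}, $\B$ is locally $\U/\h$, and $\h\subset\g$ as before. If $\B$ is the middle term of \eqref{eq:BT}, the same lemma gives $\E_2=\U/\g_2$ locally, with $\h\subset\g_2$.
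\end{proof}

\subsection{Coverings of Large Rank}

\begin{Lemma}\label{lem:abelian}
Let $\PP\to\mathcal Q$ be an irreducible covering. Let $z^1,\dots,z^n$ be functions on $\PP$, independent along the fibres, whose total derivatives are functions on $\mathcal Q$. Then the pairs $(D_xz^i,D_yz^i)$ are independent conservation laws on the image of $\PP$.
\end{Lemma}

\begin{proof}
If the combination with coefficients $c_i$ equals $(D_xf,D_yf)$ for a function $f$ on $\mathcal Q$, then $\sum c_iz^i-f$ is a first integral of $\PP$. It is constant, so all $c_i$ vanish.
\end{proof}

\begin{Theorem}\label{thm:many}
For every $n\ge1$ there is a number $r(n)$ with the following property. If a system $\E$ has an irreducible covering of rank $r\ge r(n)$, then some irreducible covering of an open subset of $\E$ has $n$ independent conservation laws.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:Lie} we can choose $r(n)$ so that every real Lie algebra of dimension at least $r(n)$ has an abelian subalgebra of dimension $n$. Let $\B$ be an irreducible covering \eqref{eq:cover} of rank $r\ge r(n)$.

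Let $w$ depend on auxiliary parameters $s\in\R^r$, with $\partial w/\partial s$ invertible. Differentiating \eqref{eq:cover} with respect to $s$ gives coverings $J^j\to\E$, whose fibre coordinates are the derivatives $\partial_s^\nu w$ at $s=0$ with $|\nu|\le j$. Here $J^0=\B$. These coverings have two properties.

\itm{a} The map $J^{2n}\to J^n$ is a principal bundle for the group of $2n$-jets of reparametrizations $s\mapsto s+O(|s|^{n+1})$. This group is a vector group, and its action commutes with $D_x$ and $D_y$. So there are fibre coordinates $z$ on which it acts by translations, and $D_xz$, $D_yz$ are functions on $J^n$.

\itm{b} The pullback to $J^{j+1}$ of the vertical bundle of $J^j\to\E$ has a flat frame. Indeed, let $\xi$ be a monomial vector field in $s$ of degree at most $j$. Then $(\xi w)_x=A_w\,\xi w$ and $(\xi w)_y=B_w\,\xi w$. Hence the functions $\partial_s^\nu(\xi w)|_{s=0}$, $|\nu|\le j$, which are defined on $J^{j+1}$, are the components of a flat section. These sections form a frame because $\partial w/\partial s$ is invertible.

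\smallskip
Put $\B_0=\B$. For $j<2n$ let $\B_{j+1}$ be a leaf of the restriction of $J^{j+1}$ to $\B_j$. Each $\B_j$ is a submanifold of $J^j$ and an irreducible covering of an open subset of $\E$.

Suppose first that $\B_{j+1}\to\B_j$ has positive rank for all $j$ with $n\le j<2n$. Then $\B_{2n}\to\B_n$ has rank at least $n$. On an open set, $n$ of the coordinates $z$ in {\bf [a]} are independent along its fibres. Lemma \ref{lem:abelian} gives $n$ independent conservation laws on an open subset of $\B_n$.

Otherwise $\B_{j+1}\to\B_j$ has rank zero for some $j$. By {\bf [b]} the vertical bundle of $J^j\to\E$ then has a flat frame along an open subset of $\B_j$. The vertical bundle of $\B_j\to\E$ is a $\nabla$-invariant subbundle. By Lemma \ref{lem:sub}, an open subset of $\B_j$ is Galois over $\E$. Its algebra has dimension at least $r$, so it contains an abelian subalgebra $\mathfrak a$ of dimension $n$.

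Choose fibre coordinates $z$ for $\B_j\to\B_j/\mathfrak a$ on which $\mathfrak a$ acts by translations. Their total derivatives are $\mathfrak a$-invariant. Lemma \ref{lem:abelian} gives $n$ independent conservation laws on $\B_j/\mathfrak a$.
\end{proof}

Proposition \ref{prop:few} shows that the two cases of Theorem A exclude each other. Theorem \ref{thm:many} shows that one of them holds. The proof of Theorem A is complete.

\section{An Obstruction to B\"acklund Transformations}

We now show that a covering forces a differential equation on the Hessian of the system. The equation exists because products of solutions of the linearized equation satisfy no differential equation. Related ideas are the resonance conditions of Zakharov and Schulman \cite{ZS} and Calder\'on's use of products of harmonic functions \cite{Ca}.

\subsection{The Second Variation of a Covering}

A \emph{differential field} is a field $L$ of characteristic zero with commuting derivations $D_x,D_y$. Our examples are fields of quotients of functions on connected open subsets of systems, and their subfields. Elements of an extension are \emph{differentially independent} over $L$ if all their derivatives are algebraically independent. A single element which is not differentially independent is \emph{differentially algebraic}. Such elements form a field, the notion is transitive, and it leads to a differential transcendence degree \cite[Chapter II]{Ko}.

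Put $\D_L=L[D_x,D_y]$. Tensor products of $\D_L$-modules are taken over $L$, with the Leibniz rule. An element $e$ of a module is \emph{free} if the $D_x^iD_y^je$ are linearly independent. This property is preserved by extension of $L$. A \emph{divergence} is an element of the form $D_x\alpha+D_y\beta$.

\begin{Lemma}\label{lem:ore}
Let $N$ be a $\D_L$-module, let $e,h\in N$, and suppose that $e$ is free. Let $g$ belong to a differential extension $K$ of $L$. If $ge+h$ is a divergence in $K\otimes_LN$, then $g$ is differentially algebraic over $L$.
\end{Lemma}

\begin{proof}
We may assume that $N$ is finitely generated. The ring $\D_L$ is a Noetherian domain, so it has a skew field of fractions $\mathbb D$. Since $e$ is free, it is non-zero in $\mathbb D\otimes_{\D_L}N$. Hence some $\D_L$-linear map $N\to\mathbb D$ does not annihilate $e$. Multiply this map on the right by a common right denominator of the images of the generators. We obtain a $\D_L$-linear map $\Phi\colon N\to\D_L$ with $P=\Phi(e)\ne0$.

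Extend $\Phi$ to $K\otimes_LN$. Then $gP+\Phi(h)\in D_x\D_K+D_y\D_K$. Take formal adjoints and apply them to the function $1$. This gives $P^*(g)=-\Phi(h)^*(1)\in L$.
\end{proof}

For a function $f$ on a system put $d_Vf=df-D_xf\,dx-D_yf\,dy$. The total derivatives act on forms by Lie differentiation and commute with $d_V$. Let $z$ and $z'$ run over the coordinates other than $x,y$, and define the Hessian
\[
f''=\sum_{z,z'}f_{zz'}\,d_Vz\otimes d_Vz' .
\]
The chain rule gives, for $D=D_x$ and for $D=D_y$,
\begin{equation}\label{eq:hess}
(Df)''=D(f'')+\sum_zf_z\,(Dz)'' .
\end{equation}

Now let $\E$ be a system $\partial_y^mu=F$ in Cauchy--Kovalevskaya form on a connected domain, with $u\in\R^n$. Put $\theta=d_Vu$. Let $L$ be a differential field of functions on $\E$ which contains all the derivatives $F_{u_{ij}}$. The $L$-span $M_L$ of the forms $d_Vu^a_{ij}$, $j<m$, is then a $\D_L$-module.

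\begin{Proposition}\label{prop:obs}
Suppose that $F''=H+g\,e$, where $H\in(M_L\otimes M_L)^n$, the element $e\in M_L\otimes M_L$ is free, and $g$ is a column of $n$ functions. If $\E$ is not simply connected, then there is a non-zero row $\psi$, with entries in a differential extension field, such that $\psi g$ and the entries of $\psi$ are differentially algebraic over $L$.
\end{Proposition}

\begin{proof}
Assume first that $m=1$. Write $\theta_k=D_x^k\theta$, so that $D_y\theta=\ell\theta$ with $\ell=\sum F_{u_k}D_x^k$. Let \eqref{eq:cover} be an irreducible covering of rank $r>0$. Let $K$ be the function field of the further covering \eqref{eq:frame}. Let $N$ be the $K$-span of the $\theta_k$ and $d_Vw$. It is a $\D_K$-module which contains $M_K$.

\smallskip\noindent
{\bf Step 1.} We show that $N$ is defined over a differentially algebraic extension of $L$. Integration by parts gives
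\[
\sum_kRA_{u_k}\theta_k=\Psi\theta+D_x\Bigl(\sum_kc_k\theta_k\Bigr),\qquad
\Psi=\sum_k(-D_x)^k(RA_{u_k}),
\]
where $c_k=\sum_{j>k}(-D_x)^{j-k-1}(RA_{u_j})$. The matrix $\Psi$ is the analogue of Marvan's characteristic element \cite{Ma}. By \eqref{eq:frame}, the column $\omega=R\,d_Vw-\sum c_k\theta_k$ satisfies
\[
D_x\omega=\Psi\theta,\qquad D_y\omega\in M_K^r .
\]
Let $L'$ be the differential field generated by $L$ and the entries of $\Psi$. Write $\Psi\,\ell\theta=(\ell^*\Psi)\theta+D_x\Gamma$ with $\Gamma\in M_{L'}^r$. Since $D_x$ and $D_y$ commute,
\[
D_x(D_y\omega-\Gamma)=(D_y\Psi+\ell^*\Psi)\,\theta .
\]
The operator $D_x$ raises the highest index $k$ in any non-zero element of $M_K$. Therefore
\begin{equation}\label{eq:adjoint}
D_y\omega=\Gamma,\qquad D_y\Psi+\ell^*\Psi=0 .
\end{equation}
The $L'$-span $N'$ of the $\theta_k$ and $\omega$ is thus a $\D_{L'}$-module, and $N=K\otimes_{L'}N'$. By \eqref{eq:adjoint}, the derivatives of $\Psi$ of order at most $k$ generate a field of transcendence degree $O(k)$ over $L$. So $L'$ is differentially algebraic over $L$.

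\smallskip\noindent
{\bf Step 2.} We show that $\Psi\ne0$, by an argument familiar from control theory \cite{AMP}. Suppose that $\Psi=0$. By \eqref{eq:frame} the matrices $R^{-1}c_k$ do not depend on $R$. So $\omega_0=R^{-1}\omega$ is a column of $r$ independent $1$-forms on the covering \eqref{eq:cover}. They annihilate $D_x$ and $D_y$, and they satisfy $D_x\omega_0=A_w\omega_0$ and $D_y\omega_0=B_w\omega_0$.

Modulo $\omega_0$, it follows that $d\omega_0$ is congruent to a column $\Omega$ of $2$-forms in the $\theta_k$ alone, and that $D_x\Omega=A_w\Omega$. Again $D_x$ raises the highest index, so $\Omega=0$. By the Frobenius theorem, $\omega_0$ is spanned by the differentials of $r$ first integrals. This contradicts irreducibility.

\smallskip\noindent
{\bf Step 3.} Take the Hessian of the identity $D_yA=D_xB$. Since $(D_xu_k)''=0$, equation \eqref{eq:hess} gives $(D_x^kF)''=D_x^k(F'')$, and then
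\[
D_y(A'')+A_wB''+\sum_kA_{u_k}D_x^k(F'')=D_x(B'')+B_wA'' .
\]
Multiplication by $R$ turns this into
\[
\sum_kRA_{u_k}D_x^k(F'')=D_x(RB'')-D_y(RA'').
\]
After integration by parts we see that the entries of $\Psi F''$ are divergences in $N\otimes N$. Let $\psi$ be a non-zero row of $\Psi$. Then $(\psi g)e+\psi H$ is a divergence in $K\otimes_{L'}(N'\otimes N')$. By Lemma \ref{lem:ore}, $\psi g$ is differentially algebraic over $L'$, and hence over $L$.

\smallskip
For general $m$, take $u_{00},\dots,u_{0,m-1}$ as unknowns. Only the last block of the new right-hand side has non-zero Hessian. The argument above gives a non-zero row $(\psi_0,\dots,\psi_{m-1})$. For $j\ge1$ the adjoint equation \eqref{eq:adjoint} expresses $\psi_{j-1}$ linearly in the derivatives of $\psi_j$ and $\psi_{m-1}$. So $\psi_{m-1}\neq0$, and we take $\psi=\psi_{m-1}$.
\end{proof}

\subsection{Scalar Equations}

For the scalar equation \eqref{eq:scalar} put $\Lambda=D_y^m-\sum F_{u_{ij}}D_x^iD_y^j$, so that $M_L=\D_L/\D_L\Lambda$. Let $M_L^*=\D_L/\D_L\Lambda^*$, with generator $\vartheta$.

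\begin{Lemma}\label{lem:free}
If \eqref{eq:scalar} is nondegenerate, then $\theta\otimes\theta\in M_L\otimes M_L$ and $\vartheta\otimes\theta\in M_L^*\otimes M_L$ are free.
\end{Lemma}

\begin{proof}
Give $D_x$ weight $1$ and $D_y$ weight $\kappa$. Let $p(\xi,\eta)$ be the symbol \eqref{eq:symbol}. The graded modules of $M_L$ and $M_L^*$ are $L[\xi,\eta]/(p(\xi,\eta))$ and $L[\xi,\eta]/(p(-\xi,-\eta))$.

Let $Q\in\D_L$ be non-zero, with weighted principal symbol $\sigma$. The leading part of $Q(\theta\otimes\theta)$, and also that of $Q(\vartheta\otimes\theta)$, is $\sigma(\xi_1+\xi_2,\eta_1+\eta_2)$. If it vanishes then, over the algebraic closure of $L$,
\[
\sigma(s\pm t,\ \mu_js^\kappa\pm\mu_kt^\kappa)=0\qquad\text{for all }s,t,j,k,
\]
with the upper sign in the first case and the lower sign in the second. The Jacobian of the two arguments is $\pm\kappa(\mu_kt^{\kappa-1}-\mu_js^{\kappa-1})$. By nondegeneracy it is non-zero for some $j,k$. Hence $\sigma=0$, a contradiction.
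\end{proof}

\begin{Theorem}\label{thm:rigid}
Let \eqref{eq:scalar} be nondegenerate, on a connected domain. Let $L$ be a differential field of functions which contains all first derivatives $F_{u_{ij}}$ and all second derivatives $F_{u_{ij}u_{kl}}$ except possibly $F_{uu}$. If $F_{uu}$ is not differentially algebraic over $L$, then the equation is rigid.
\end{Theorem}

\begin{proof}
We have $F''=H+F_{uu}\,\theta\otimes\theta$ with $H\in M_L\otimes M_L$. By Lemma \ref{lem:free} and Proposition \ref{prop:obs}, the equation is simply connected. In a B\"acklund transformation \eqref{eq:BT} the first arrow therefore has rank zero, and we may identify $\B$ with an open subset of the equation.

Suppose that the second arrow has positive rank. By Lemma \ref{lem:galois} there is, on an open set, a vector field $Z$ which preserves the Cartan distribution and is not tangent to it. Put $\phi=\theta(Z)$. Then $D_x^iD_y^j\phi=(D_x^iD_y^j\theta)(Z)$, so $\phi\ne0$ and $\Lambda\phi=0$. The differential field $L'$ generated by $L$ and $\phi$ is differentially algebraic over $L$. Applying $d_V$ to $\Lambda\phi=0$ gives
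\[
\Lambda(d_V\phi)=\sum(D_x^iD_y^j\phi)\,d_VF_{u_{ij}}=F_{uu}\,\phi\,\theta+h,\qquad h\in M_{L'} .
\]
Since $\Lambda^*\vartheta=0$, Green's formula shows that $\vartheta\otimes\Lambda(d_V\phi)$ is a divergence. By Lemmas \ref{lem:free} and \ref{lem:ore}, $F_{uu}\phi$ is differentially algebraic over $L'$. Then $F_{uu}$ is differentially algebraic over $L$, contrary to hypothesis.
\end{proof}

\section{Generic Equations and the Inverse Problem}

Theorems C and D follow from Section 4 once we know that a generic coefficient is differentially independent of the remaining data. Arguments of this kind go back to Ostrowski \cite{Os}.

\subsection{Generic Source Terms}

Consider a system in Cauchy--Kovalevskaya form
\begin{equation}\label{eq:source}
\partial_y^mu=F_0+\lambda c,\qquad c=a_0+a_1u^1+a_2(u^1)^2 .
\end{equation}
The column $F_0$ and the square matrix $\lambda$ are fixed functions on a connected domain, and $a=(a_0,a_1,a_2)\in\mathcal O^{3n}$. Let $L_a$ be the differential field generated over $\mathbf Q$ by the entries of $c$, of $c_{u^1}$, and of all partial derivatives of $F_0$ and $\lambda$, including those of order zero.

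\begin{Lemma}\label{lem:baire}
For all $a$ in a residual subset of $\mathcal O^{3n}$, the entries of $a_2$ are differentially independent over $L_a$.
\end{Lemma}

\begin{proof}
A dependence is given by a polynomial $Q$ in the derivatives of $a_2$, whose coefficients are integer polynomials in the total derivatives of the generators of $L_a$. Here $Q$ vanishes identically, while some coefficient $Q_0$ does not. There are countably many pairs $(Q,Q_0)$. At a fixed point of the domain, the values of $Q$ and $Q_0$ depend continuously on $a$. So the set $S$ of those $a$ which admit a given pair is the intersection of a closed set and an open set. It suffices to show that $S$ has no interior point.

Let $a\in S$, and choose a point $z$ at which $Q_0\neq0$. This point is the Cauchy data of a formal solution of \eqref{eq:source}. Let $\bar u$ be the Taylor polynomial of degree $k$ of the first component of that solution. Replace $c$ by $c+\epsilon(x,y)(u^1-\bar u)^2$, where $\epsilon$ is a column of polynomials.

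Along the formal solution, $c$ and $c_{u^1}$ change only in degrees greater than $k$. If $k$ is large, the recursion defined by \eqref{eq:source} therefore leaves the values at $z$ of all coefficients of $Q$ unchanged. On the other hand, $a_2$ becomes $a_2+\epsilon$. The new value of $Q$ at $z$ is thus a non-zero polynomial in the Taylor coefficients of $\epsilon$. It is non-zero for suitable $\epsilon$ arbitrarily close to $0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $n=1$ and $\lambda=1$ in \eqref{eq:source}. The source term does not change the symbol. The field $L_a$ contains all the derivatives required in Theorem \ref{thm:rigid}, as well as $F_{uu}-2a_2$. The first statement now follows from Lemma \ref{lem:baire}.

If $F_0$ is rational, let $L$ instead be generated over $\R(x,y)$ by $u$ and $c_u$. It again contains the required derivatives and $F_{uu}-2a_2$. The differential field generated by $L$ and $a_2$ contains
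\[
a_1=c_u-2a_2u\qquad\text{and}\qquad a_0=D_y^mu-F_0-a_1u-a_2u^2 .
\]
Its differential transcendence degree over $\R$ is therefore at least $3$, whereas that of $L$ is at most $2$. So $a_2$ is not differentially algebraic over $L$, and Theorem \ref{thm:rigid} applies.
\end{proof}

\subsection{Prescribed Galois Algebras}

\begin{proof}[Proof of Theorem D]
Let $G$ be a Lie group with Lie algebra $\g$. Let $\U$ be the following system for a scalar $u^1$ and a function $\gamma$ with values in a coordinate neighbourhood of $G$:
\[
u^1_{yy}-u^1_{xx}=c^1,\qquad D_y(\gamma^{-1}\gamma_y)-D_x(\gamma^{-1}\gamma_x)=c' .
\]
Here $c=(c^1,c')$ takes values in $\R\oplus\g$ and has the form given in \eqref{eq:source}. In coordinates, $\U$ is a system \eqref{eq:source} with $m=2$ and an invertible matrix $\lambda(\gamma)$. Its Hessian is
\[
F''=H+2\lambda a_2\ \theta^1\otimes\theta^1,
\]
where $H$ has coefficients in $L_a$. The form $\theta^1$ generates the module of the first equation, which is a nondegenerate scalar equation. So $\theta^1\otimes\theta^1$ is free, by Lemma \ref{lem:free}.

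Choose $a$ as in Lemma \ref{lem:baire}. If $\U$ were not simply connected, Proposition \ref{prop:obs} would give a non-zero row $\psi\lambda$ such that $\psi\lambda a_2$ and the entries of $\psi\lambda$ are differentially algebraic over $L_a$. This contradicts the differential independence of the entries of $a_2$.

Hence $\U$ is simply connected. Left translations act freely on $\U$. With $X=\gamma^{-1}\gamma_x$ and $Y=\gamma^{-1}\gamma_y$, the quotient is the semilinear hyperbolic system
\[
u^1_{yy}-u^1_{xx}=c^1,\qquad X_y=Y_x+[X,Y],\qquad Y_y=X_x+c' .
\]
Its Galois algebra is $\g$.
\end{proof}

\section{Polynomial Equations}

The obstruction of Section 4 says nothing about equations whose coefficients are all differentially algebraic. In this section we use branch points in its place and prove Theorem E.

\subsection{The Branching Condition}

Write $p=u_x$, $q=u_y$, $s=u_{xy}$. Let $u_{xy}=F(x,y,u,p,q)$ be a real branch of $P(x,y,u,p,q,s)=0$. After a linear change of $x$ and $y$ this is a system in our sense. We keep the original variables, and we use the coordinates $x,y,u$, $u_j=\partial_x^ju$ and $\bar u_j=\partial_y^ju$, where $j\geq1$. Then $D_yu_j=D_x^{j-1}F$, and this function depends only on $x,y,u,q,u_1,\dots,u_j$.

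\begin{Definition}\label{def:H}
For $z=(x,y,u,p)$ let $C_z$ be the complex curve $P=0$ in the $(q,s)$-plane. A point of $C_z$ is a \emph{simple branch point} if $P_s=0$ and $P_{ss}P_pP_q\ne0$ there. Its \emph{slope} is
\[
\lambda=(P_x+pP_u+sP_q)/P_p .
\]
The polynomial $P$ satisfies the \emph{branching condition} if, for generic $z$, the curve $C_z$ is irreducible and has two simple branch points with different slopes, and if the same holds with $(x,p)$ and $(y,q)$ interchanged.
\end{Definition}

For equation \eqref{eq:example} the curve $C_z$ is a smooth conic for generic $z$. Its two branch points lie on $s=0$ and have slopes $q/(2p+y)$. These are different, so the condition holds.

Now consider pairs $(P,z)$ with $\deg P\le d$. The existence of two simple branch points with different slopes is a constructible condition. It is open in the Euclidean topology, because simple branch points are nondegenerate solutions of $P=P_s=0$. By the example, it therefore holds on a non-empty Zariski open set. So does the irreducibility of $C_z$. Hence the branching condition holds on a non-empty Zariski open set of polynomials of degree at most $d$, for each $d\geq2$. By Lemma \ref{lem:galois}, Theorem E is a consequence of the following result.

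\begin{Theorem}\label{thm:poly}
If $P$ satisfies the branching condition, then $u_{xy}=F$ is simply connected.
\end{Theorem}

\subsection{A Density Which Is Not Conserved}

The function $F_p$ is the first density in the usual integrability tests for these equations \cite{ZhS}. Put $\rho_j=D_x^jF_p$.

\begin{Lemma}\label{lem:base}
If $D_yf=\sum_{j=0}^Nc_j(x)\rho_j$ on an open set, then all $c_j$ vanish and $f$ is a function of $x$.
\end{Lemma}

\begin{proof}
The right-hand side is free of $\bar u_2,\bar u_3,\dots$, so $f$ does not depend on any $\bar u_j$. If $u_k$ is the highest derivative in $f$, then
\begin{equation}\label{eq:base}
f_y+qf_u+\sum_{j=1}^kf_{u_j}D_x^{j-1}F=\sum_{j=0}^Nc_j\rho_j .
\end{equation}
Fix generic values of $x,y,u,u_1,u_2,\dots$. The two sides are rational functions on the irreducible curve $C_z$ which agree on an arc. So they agree on all of $C_z$.

Near a simple branch point, Weierstrass preparation gives $F=F_0+\sqrt t$. Here $F_0$ and $t$ are holomorphic in $(x,y,u,p,q)$. At the point itself, $t=0$ and $dt$ is a non-zero multiple of $dP$. We have $D_xt=v+t_q\sqrt t$, where
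\[
v=t_x+pt_u+u_2t_p+F_0t_q .
\]
At the branch point $v=t_p(u_2+\lambda)$, which is non-zero for generic $u_2$. Put $\kappa_j=\frac12(\frac12-1)\cdots(\frac12-j+1)$. By induction on $j\ge0$,
\[
D_x^{j+1}F=\kappa_{j+1}v^{j+1}t^{-\frac12-j}+O(t^{-j}),\qquad
\rho_j=\kappa_{j+1}t_pv^jt^{-\frac12-j}+O(t^{-j}).
\]
Suppose that $c_N\ne0$. Comparing the leading poles in \eqref{eq:base} gives $k=N+2$ and
\[
f_{u_k}=\frac{c_N}{u_2+\lambda}.
\]
This cannot hold for two different slopes. So all $c_j$ vanish. The left-hand side of \eqref{eq:base} then has no pole, so $k\le1$ and $f_y+qf_u+sf_p=0$ on $C_z$. Since $C_z$ is not a line, $f=f(x)$.
\end{proof}

The next proof is a form of the Kolchin--Ostrowski argument.

\begin{Lemma}\label{lem:KO}
On no covering of an open subset of the equation is there a function $I$ with $D_yI=F_p$.
\end{Lemma}

\begin{proof}
Suppose that $I$ exists, and put $I_j=D_x^jI$, so that $D_yI_j=\rho_j$. The covering has finite rank. On some open set, therefore, $I_0,\dots,I_{N-1}$ are independent along the fibres, and $I_N=\Phi$ is a function of these and of the coordinates of the equation. Regard $I_0,\dots,I_{N-1}$ as independent variables. Then
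\begin{equation}\label{eq:KO}
X\Phi=\rho_N,\qquad\text{where}\quad X=D_y+\sum_{j<N}\rho_j\,\partial/\partial I_j .
\end{equation}

Now take the least $N$ for which \eqref{eq:KO} has a solution $\Phi$ on some open set. Suppose that a function annihilated by $X$ depends on some $I_j$. Set it equal to a constant and solve for the highest such $I_j$. This gives a solution of \eqref{eq:KO} with a smaller $N$, which is impossible.

The functions $\partial\Phi/\partial I_j$ are annihilated by $X$. They are therefore independent of the $I_j$, and by Lemma \ref{lem:base} they are functions of $x$. Thus $\Phi=f-\sum_{j<N}c_j(x)I_j$, with $D_yf=\rho_N+\sum_{j<N}c_j\rho_j$. This contradicts Lemma \ref{lem:base}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}

Let \eqref{eq:cover} be a covering of positive rank. We must find a non-constant first integral.

\smallskip\noindent
{\bf Step 1.} We reduce the covering to first order. Let $u_k$ be the highest of the $u_j$ occurring in $A$. The identity $D_yA=D_xB$ shows that $B$ does not depend on $u_j$ for $j\ge\max(k,1)$.

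Suppose that $k\ge2$, and put $Z=A_{u_ku_k}$. Since $\partial(D_yu_k)/\partial u_k=F_p$, differentiating the identity twice with respect to $u_k$ gives
\[
D_yZ+2F_pZ=B_wZ .
\]
On the covering \eqref{eq:frame}, each entry $\zeta$ of $RZ$ then satisfies $D_y\zeta=-2F_p\zeta$. If $\zeta\ne0$, the function $-\frac12\log|\zeta|$ contradicts Lemma \ref{lem:KO}. So $Z=0$, and $A=A_0+u_kA_1$ with $A_0,A_1$ independent of $u_k$.

Take as new fibre coordinates invariants of the vector field $\partial/\partial u_{k-1}+A_1\cdot\partial/\partial w$. In these coordinates $k$ is smaller. By repeating this we arrange that $A$ is independent of $u_2,u_3,\dots$ and that $B$ is independent of all the $u_j$.

Now argue in the same way with $x$ and $y$ interchanged. The coordinate changes used this time do not involve the $u_j$, so they preserve what has been achieved. We arrive at
\[
A=A(x,y,u,p,w),\qquad B=B(x,y,u,q,w).
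\]

\smallskip\noindent
{\bf Step 2.} We show that $A_p=B_q$. The compatibility condition now reads
\begin{equation}\label{eq:first}
F\,(A_p-B_q)=B_x+pB_u+B_wA-A_y-qA_u-A_wB .
\end{equation}
Suppose that some component of $A_p-B_q$ is non-zero, and fix generic values of $x,y,u,w$. That component has the form $a(p)-b(q)$. The corresponding component on the right is a finite sum of products $\alpha_i(p)\beta_i(q)$. On some interval there is a monic differential operator $\mathcal L$ in $p$, of order $m\ge1$ and independent of $q$, which annihilates all the $\alpha_i$. Then
\begin{equation}\label{eq:L}
\mathcal L\bigl((a-b)F\bigr)=0 .
\end{equation}

For a fixed generic $p$, both $\mathcal L(aF)$ and $\mathcal L(F)$ are rational functions on $C_z$. The second has a pole at each simple branch point, so it is non-zero. Hence $b=\mathcal L(aF)/\mathcal L(F)$ is an algebraic function of $q$, and it has finitely many singular points.

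The $q$-coordinate of a simple branch point varies with $p$, because $P_p\neq0$. So we may choose $p$ such that this coordinate is not a singular point of $b$. Since $C_z$ is irreducible, we can continue \eqref{eq:L} analytically in $q$ to a neighbourhood of the branch point. There $b$ is holomorphic and $F=F_0+\sqrt t$. Taking the part which is odd in $\sqrt t$ gives $\mathcal L((a-b)\sqrt t)=0$.

Write $a-b=t^jh$, where $h$ does not vanish identically on $t=0$. The leading term of $\mathcal L(ht^{j+1/2})$ is a non-zero multiple of $h\,t_p^m\,t^{j+\frac12-m}$. This is a contradiction.

\smallskip\noindent
{\bf Step 3.} By Step 2, $A_p=B_q=Z(x,y,u,w)$. Take as new fibre coordinates invariants of $\partial/\partial u+Z\cdot\partial/\partial w$. Then $A$ and $B$ are independent of $p$ and $q$, and \eqref{eq:first} gives $A_u=B_u=0$. The covering is now a completely integrable system in $x,y,w$ alone, so it has non-constant first integrals. \qed

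\appendix
\section{Abelian Subalgebras}

We include a proof of the standard fact used in Theorem \ref{thm:many}.

\begin{Lemma}\label{lem:Lie}
A finite-dimensional real Lie algebra $\g$ with no abelian subalgebra of dimension $n$ has dimension bounded in terms of $n$.
\end{Lemma}

\begin{proof}
A Levi factor of $\g$ has rank less than $n$, and there are finitely many semisimple algebras of each rank. Let $\mathfrak r$ be the radical and $\mathfrak n$ the nilradical. A maximal abelian ideal of $\mathfrak n$ is its own centralizer in $\mathfrak n$, so $\dim\mathfrak n\le n+n^2$.

If $X\in\mathfrak r$ centralizes $\mathfrak n$, then $\R X+\mathfrak n$ is a nilpotent ideal, because $[\g,\mathfrak r]\subset\mathfrak n$. So $X\in\mathfrak n$. It follows that $\dim\mathfrak r\le\dim\mathfrak n+(\dim\mathfrak n)^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} I. M. Anderson and M. E. Fels, \emph{B\"acklund transformations for Darboux integrable differential systems}, Selecta Math. (N.S.) \textbf{21} (2015), 379--448.

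\bibitem{AMP} E. Aranda-Bricaire, C. H. Moog and J.-B. Pomet, \emph{A linear algebraic framework for dynamic feedback linearization}, IEEE Trans. Automat. Control \textbf{40} (1995), 127--132.

\bibitem{BG} R. L. Bryant and P. A. Griffiths, \emph{Characteristic cohomology of differential systems II: Conservation laws for a class of parabolic equations}, Duke Math. J. \textbf{78} (1995), 531--676.

\bibitem{Ca} A. P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{Go} E. Goursat, \emph{Le probl\`eme de B\"acklund}, M\'emorial Sci. Math. \textbf{6}, Gauthier-Villars, Paris, 1925.

\bibitem{Hu} Y. Hu, \emph{Geometry of B\"acklund transformations I: Generality}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1181--1210.

\bibitem{Ig} S. Igonin, \emph{Coverings and fundamental algebras for partial differential equations}, J. Geom. Phys. \textbf{56} (2006), 939--998.

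\bibitem{IM} S. Igonin and G. Manno, \emph{On Lie algebras responsible for zero-curvature representations and B\"acklund transformations of (1+1)-dimensional scalar evolution PDEs}, arXiv:1804.04652.

\bibitem{Ko} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, New York, 1973.

\bibitem{Kr1} I. S. Krasil'shchik, \emph{Integrability in differential coverings}, arXiv:1310.1189.

\bibitem{Kr2} I. S. Krasil'shchik, \emph{Nonlocal conservation laws of PDEs possessing differential coverings}, arXiv:2009.09489.

\bibitem{KV} I. S. Krasil'shchik and A. M. Vinogradov, \emph{Nonlocal trends in the geometry of differential equations: symmetries, conservation laws, and B\"acklund transformations}, Acta Appl. Math. \textbf{15} (1989), 161--209.

\bibitem{Ma} M. Marvan, \emph{On zero-curvature representations of partial differential equations}, Differential Geometry and its Applications (Opava, 1992), Silesian Univ., Opava, 1993, 103--122.

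\bibitem{Os} A. Ostrowski, \emph{\"Uber Dirichletsche Reihen und algebraische Differentialgleichungen}, Math. Z. \textbf{8} (1920), 241--298.

\bibitem{Vi} A. M. Vinogradov, \emph{What are symmetries of nonlinear PDEs and what are they themselves?}, arXiv:1308.5861.

\bibitem{WSK} M. Wadati, H. Sanuki and K. Konno, \emph{Relationships among inverse method, B\"acklund transformation and an infinite number of conservation laws}, Progr. Theoret. Phys. \textbf{53} (1975), 419--436.

\bibitem{ZS} V. E. Zakharov and E. I. Schulman, \emph{Degenerative dispersion laws, motion invariants and kinetic equations}, Phys. D \textbf{1} (1980), 192--202.

\bibitem{ZhS} A. V. Zhiber and V. V. Sokolov, \emph{Exactly integrable hyperbolic equations of Liouville type}, Russian Math. Surveys \textbf{56} (2001), 61--101.

\end{thebibliography}
\end{document}
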